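\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{remark}[teo]{Remark}

\newcommand{\Bb}{{\mathcal B}}
\newcommand{\Sing}{{\rm Sing}}

\title{Connecting branched ideal triangulations without adding vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\hat M$ be obtained from a compact connected $3$-manifold with non-empty boundary by crushing each boundary component to a point. Benedetti proved that any two branched ideal triangulations of $\hat M$ are related by isotopy and branched $2\leftrightarrow3$ and $0\leftrightarrow2$ moves. His argument adds vertices and then disposes of them with a branched version of Matveev's arch. We give a short proof in which no vertex is ever added. Two branchings of one triangulation are moved simultaneously. We make them have the same largest vertex in every tetrahedron, then in every triangle, and finally we delete the edges on which they still differ.
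\end{abstract}

\maketitle

\section{Introduction}

This note gives a new proof of Benedetti's connectivity theorem for branched ideal triangulations \cite[Theorem 1.5]{Be}, whose terminology we keep. Throughout, $M$ is a compact connected $3$-manifold with non-empty boundary. It need not be orientable, and its boundary may include spheres. Crushing each boundary component to a point gives a space $\hat M$ with a finite set $V$ of marked points. An \emph{ideal triangulation} presents $\hat M$ as finitely many tetrahedra with faces glued in pairs, self-gluings included, so that the vertex set is $V$. Triangulations are taken up to isotopy fixing $V$. The \emph{ideal moves} are the $2\leftrightarrow3$ move and the quadrilateral $0\leftrightarrow2$ move, recalled in Section \ref{general}. The moves $2\to3$ and $0\to2$ are called \emph{positive}.

\smallskip

{\bf The naked connectivity results.}
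Two facts are known about triangulations with no further structure. The first is due to Matveev \cite{Mat} and Piergallini \cite{P}; see \cite[Theorem 2.3]{Am} and \cite{RST} for the present generality. The second is due to Makovetskii \cite{Ma}.

\begin{teo}\label{MP}
Any two ideal triangulations of $\hat M$ with at least two tetrahedra are related by $2\leftrightarrow3$ moves.
\end{teo}

\begin{teo}\label{Mak}
Given ideal triangulations $T_1,T_2$ of $\hat M$, some ideal triangulation $T$ can be reached from each of them by positive ideal moves.
\end{teo}

{\bf Branched triangulations.}
A \emph{branching} $b$ of $T$ is an orientation of its edges such that no triangle is a directed cycle. Equivalently, $b$ totally orders the vertices of each abstract tetrahedron, with edges pointing to the larger end. The largest vertex of a simplex is its \emph{pit}. A \emph{branched move} is an ideal move between branched triangulations that respects the orientations of the edges it retains. We write $\Bb^{id}(M)$ for the set of branched ideal triangulations of $\hat M$ modulo branched moves.

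\smallskip

{\bf The branched connectivity result.}

\begin{teo}[Benedetti]\label{main}
The set $\Bb^{id}(M)$ has exactly one element, for every $M$.
\end{teo}

The corresponding statement in which moves that add vertices are also allowed \cite[Theorem 1.4]{Be} follows at once. Theorem \ref{Mak} reduces the problem to two branchings of one triangulation, and for these we prove the following.

\begin{prop}\label{same}
Let $b,b'$ be branchings of an ideal triangulation $T$ with $n$ tetrahedra. There are a branched triangulation $(T^*,b^*)$ and a sequence of at most $266n$ ideal moves from $T$ to $T^*$ which lifts both to branched moves $(T,b)\Rightarrow(T^*,b^*)$ and to branched moves $(T,b')\Rightarrow(T^*,b^*)$.
\end{prop}

Let us compare this with earlier work.

\begin{enumerate}
\item The reduction to one triangulation is that of Costantino \cite{Co}, who connected branched spines of oriented manifolds with the help of bubble moves. Benedetti \cite[Section 3]{Be} makes the same reduction and then performs a $1\to4$ move for every tetrahedron and every triangle. To return to ideal triangulations he attaches a branched arch to each new vertex, coordinates the arches for the two branchings, and undoes them by a sequence of spine moves. More recently, Garoufalidis, Kashaev and Suzuki \cite{GKS} treated oriented manifolds bounded by one sphere with the standard suture. They rely on the calculus of \cite{BP} and decompose its combinatorial Pontrjagin move.

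\item Our proof of Proposition \ref{same} consists of the three lemmas of Section \ref{connect}. It needs no new vertices, no arches and no list of branched configurations. The main new point is Lemma \ref{one}, where two ideal moves take over the role of a $1\to4$ move with its arch. Lemma \ref{two} uses the $2\to3$ move as \cite[Section 3.1]{Be} does. Lemma \ref{three} adapts the inversion of good ambiguous edges \cite[Lemma 3.2]{Be}, but deletes the edge and needs no hypothesis on its link.

\item The only external input is Theorem \ref{Mak}, which \cite{Be} also assumes and which does not involve branchings. Burton and He \cite{BH}, who proved a sharper form of it, report omissions in \cite{Ma}. For this reason Section \ref{naked} derives it from Theorem \ref{MP}. A reader who accepts Theorem \ref{Mak} can stop at the end of Section \ref{connect}.
\end{enumerate}

\section{Generalities on branched triangulations and their moves}\label{general}

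We name simplices by their vertices in the abstract tetrahedra, before gluing. Thus different letters may represent the same point of $V$. Brackets do not indicate an order.

The $2\to3$ move applies at a triangle $[x,y,z]$ shared by two distinct tetrahedra $[x,y,z,v]$ and $[x,y,z,w]$. It replaces them with
\[
[v,w,x,y],\quad [v,w,y,z],\quad [v,w,z,x],
\]
and its \emph{new edge} is $vw$. The inverse move applies at any edge of valence three that lies in three distinct tetrahedra. Gluings among the six outer faces play no role.

The $0\to2$ move opens $T$ along two triangles $[x,z,w]$ and $[y,z,w]$ adjacent along $zw$, and inserts a \emph{pillow}. This consists of two copies of $[x,y,z,w]$ glued along $[x,y,z]$ and $[x,y,w]$. The new edge is $xy$. In the branched move both copies of $zw$ keep their orientation. On the spine $\Sigma$ dual to $T$, this is the lune move along an arc properly embedded in the region dual to $zw$.

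\smallskip

{\bf Branched moves.}
A positive move involves five abstract vertices in the first case and four in the second. Any total order on them that extends the given orders on the two tetrahedra, or on the two triangles, orients the new edge and defines a branched move. Two total orders that agree on their common elements always have a common extension. Hence:

\begin{lem}\label{lift}
Every positive move on a branched triangulation lifts to a branched move. \qed
\end{lem}

{\bf Doubling.}
To \emph{double} a tetrahedron $\Delta=[x,y,z,w]$ \emph{at the edge} $xy$ is to perform the $0\to2$ move at its own faces $[x,z,w]$ and $[y,z,w]$. This is Matveev's $V$-move. It replaces $\Delta$ with three copies $\Delta,\Delta_1,\Delta_2$, where
\begin{itemize}
\item $\Delta$ and $\Delta_1$ are glued along $[x,z,w]$ and $[y,z,w]$;
\item $\Delta_1$ and $\Delta_2$ are glued along $[x,y,z]$ and $[x,y,w]$, and share the new edge $xy$.
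\end{itemize}
If $\Delta$ is branched, we may always orient the new edge like the edge $xy$ of $\Delta$. Then $\Delta_1$ and $\Delta_2$ are ordered like $\Delta$. If $x$ and $y$ are consecutive in $\Delta$, we may also choose the opposite orientation. Then $x$ and $y$ exchange places in $\Delta_1$ and $\Delta_2$.

\begin{remark}
We allow the two triangles of a $0\to2$ move to coincide in $T$. Dually, its arc $\alpha$ may have both ends on one edge $\epsilon$ of $\Sing(\Sigma)$. Forbidding this would not change $\Bb^{id}(M)$. Indeed, start between the ends of $\alpha$ and run an arc $\beta$ alongside $\epsilon$, past one end of $\alpha$, until it meets the next edge of $\Sing(\Sigma)$. Two of the three sheets at $\epsilon$ keep $\beta$ disjoint from $\alpha$, and for at least one of them that next edge is not $\epsilon$. The branched move along $\alpha$ is then the move along $\beta$, followed by the move along $\alpha$ and the inverse move along $\beta$. Each of these involves two distinct triangles.
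\end{remark}

\section{The branched connectivity result}\label{connect}

\begin{defi}
A \emph{pair} $(T,b,b')$ is an ideal triangulation with two branchings. A \emph{common move} is an ideal move lifted to a branched move for each of them.
\begin{enumerate}
\item An edge is \emph{discordant} if $b$ and $b'$ orient it oppositely.
\item A triangle or tetrahedron is \emph{settled} if it has the same pit for $b$ and $b'$.
\item The pair is \emph{reduced} if, in every tetrahedron, the two orders coincide or differ by exchanging the two lowest vertices.
\end{enumerate}
\end{defi}

\begin{lem}\label{one}
Common moves turn any pair into one in which every tetrahedron is settled.
\end{lem}

\begin{proof}
Let $v$ be the $b'$-pit of a tetrahedron $\Delta$. Define the \emph{defect} $d(\Delta)\le3$ as the number of vertices of $\Delta$ above $v$ for $b$. Thus $\Delta$ is settled exactly when $d(\Delta)=0$. It suffices to replace a tetrahedron of defect $d>0$ with four of smaller defect, leaving all the others unchanged.

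Let $u$ be the vertex immediately above $v$ for $b$, and write $\Delta=[v,u,p,q]$. Double $\Delta$ at $uv$, and orient the new edge from $u$ to $v$ in both branchings. This is allowed for $b$ because $v$ and $u$ are consecutive, and for $b'$ because it repeats the old orientation. The tetrahedra $\Delta_1$ and $\Delta_2$ have defect $d-1$.

Write $\Delta_1=[v_1,u,p,q]$, and perform the $2\to3$ move at the face $[u,p,q]$ between $\Delta$ and $\Delta_1$. Order the five vertices by inserting $v_1$ into the order of $\Delta$:
\[
\text{immediately above $u$ for $b$,}\qquad\text{at the top for $b'$.}
\]
These orders restrict to the given ones on $\Delta$ and $\Delta_1$, so the move is common. Each of the three new tetrahedra contains $v_1$, which is its $b'$-pit. Only $d-1$ of the five vertices are above $v_1$ for $b$. Hence these three tetrahedra, like $\Delta_2$, have defect at most $d-1$.
\end{proof}

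\begin{lem}\label{two}
Common moves turn a pair in which every tetrahedron is settled into a reduced pair.
\end{lem}

\begin{proof}
A face that contains the pit of a settled tetrahedron is settled. So an unsettled triangle $t$ is opposite the pit on both of its sides. A tetrahedron has only one face opposite its pit, so $t$ lies between two distinct tetrahedra. Call their pits $v$ and $w$.

Perform the $2\to3$ move at $t$, placing $v$ above the vertices of $t$ and $w$ above $v$ in both branchings. The three new tetrahedra and the three new triangles all have pit $w$, so they are settled, and $t$ has disappeared. Repeat until every triangle is settled. In each tetrahedron the two orders now have the same largest vertex. They also have the same second largest vertex, since this is the pit of the opposite face. Hence the pair is reduced.
\end{proof}

\begin{lem}\label{three}
Common moves turn a reduced pair with a discordant edge into a reduced pair with one discordant edge fewer.
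\end{lem}

\begin{proof}
Let $e$ be discordant. In a reduced pair, only the edge joining the two lowest vertices of a tetrahedron can be discordant. So $e$ occurs at most once in each tetrahedron, and no other discordant edge occurs with it.

Choose $\Delta=[x,y,u,v]$ with $e=xy$ and pit $v$. Double it at $xu$, repeating the old orientation in both branchings. The pair is still reduced and has the same discordant edges. Now $e$ lies in $\Delta$, $\Delta_1$ and $\Delta_2$, so it has valence $m\ge3$. List the $m$ distinct tetrahedra around it as
\[
[x,y,u_i,u_{i+1}],\qquad i\in\mathbb Z/m,
\]
where $[x,y,u_0]$ is the face $[x,y,v]$ between $\Delta$ and $\Delta_1$. For both branchings,
\begin{equation}\tag{$*$}
u_0\text{ is the pit of }[x,y,u_{m-1},u_0]\text{ and of }[x,y,u_0,u_1].
\end{equation}
For each branching, order the five vertices $x,y,u_0,u_1,u_2$ by placing $u_0$ on top of the order of $[x,y,u_1,u_2]$. By $(*)$ this restricts to the given order on $[x,y,u_0,u_1]$.

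If $m>3$, these orders define a common $2\to3$ move at $[x,y,u_1]$. It produces
\[
[x,y,u_0,u_2],\qquad [x,u_0,u_1,u_2],\qquad [y,u_0,u_1,u_2].
\]
The first has pit $u_0$ and lowest vertices $x,y$. The other two have no discordant edge. So the pair is still reduced, $(*)$ still holds, and the valence of $e$ has dropped by one.

Continue until $m=3$. By $(*)$, the orders on the five vertices then restrict to the given ones on all three tetrahedra around $e$. Hence the $3\to2$ move at $e$ is common. It deletes $e$ and leaves the two tetrahedra $[x,u_0,u_1,u_2]$ and $[y,u_0,u_1,u_2]$, which have no discordant edge.
\end{proof}

\subsection{Proof of Proposition \ref{same}}
Apply Lemma \ref{one}, then Lemma \ref{two}, and then Lemma \ref{three} until no edge is discordant. At that point the two branchings are equal.

It remains to count. Lemma \ref{one} takes at most $2(1+4+16)n=42n$ moves and leaves at most $64n$ tetrahedra. Lemma \ref{two} takes at most $32n$ moves and leaves at most $96n$ tetrahedra. The valences of the discordant edges therefore sum to at most $96n$. Deleting one of valence $k$ takes $k+1\le2k$ moves and does not change the valences of the others. The total is at most $(42+32+192)n=266n$. \qed

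\subsection{Proof of Theorem \ref{main}}
Let $(T_1,b_1)$ and $(T_2,b_2)$ be branched ideal triangulations of $\hat M$. By Theorem \ref{Mak} and Lemma \ref{lift}, branched moves take them to $(T,b)$ and $(T,b')$ for a single $T$. These are equivalent by Proposition \ref{same}.

That $\Bb^{id}(M)$ is non-empty is known (compare \cite[Theorem 3.4.9]{BP}), and the same moves prove it. Orient the edges of any ideal triangulation arbitrarily, and call a vertex of a tetrahedron a pit if no edge of that tetrahedron leaves it. A tetrahedron has six edges and four vertices. So if it has no pit, it has a vertex $v$ with exactly one outgoing edge $vu$. Perform the two moves of Lemma \ref{one}, orienting both new edges towards $v_1$. Each of the four resulting tetrahedra has a pit. Once all tetrahedra have pits, a cyclic triangle is opposite the pit on both sides. The move of Lemma \ref{two} then removes it, creates no other, and keeps a pit in every tetrahedron. Repeating this yields a branching. \qed

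\section{On the naked input}\label{naked}

Here we deduce Theorem \ref{Mak} from Theorem \ref{MP}. We sort a sequence of moves into $2\to3$ moves followed by $2\to0$ moves. The existence of such sorted sequences is the theorem of Burton and He \cite{BH}; we obtain them from a commutation lemma.

\smallskip

{\bf Long moves.}
A \emph{path} is an embedded arc $\alpha$ in the dual spine $\Sigma$ which avoids the vertices and meets $\Sing(\Sigma)$ in finitely many points. These must include its two ends, and at each of the others $\alpha$ must pass from one local sheet to another. The points correspond to triangles of $T$ and the subarcs between them to edges, so $\alpha$ determines a strip of triangles $D$. A triangle of $T$ may occur several times in $D$. Its copies are then stacked in the order of the corresponding points on its dual edge. As in a $0\to2$ move, we can open $T$ along $D$ and insert a triangulated ball bounded by two copies of $D$. This changes $\Sigma$ only near $\alpha$.

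Let $X$ and $Y$ be intervals with successive vertices $x_0,\dots,x_p$ and $y_0,\dots,y_q$, where $p,q\ge1$. The join $X*Y$ is a ball with tetrahedra $\Delta_{ij}=[x_{i-1},x_i,y_{j-1},y_j]$. Its boundary is the union of the two strips
\[
D_{p,q}=(X*y_0)\cup(x_0*Y)\qquad\text{and}\qquad (X*y_q)\cup(x_p*Y).
\]
Let $W_{p,q}$ consist of two copies of $X*Y$ glued along the second strip. A \emph{long move} is the insertion of $W_{p,q}$ along a path whose strip is identified with $D_{p,q}$.

For $p=q=1$ this is a $0\to2$ move. In general it is a composition of $pq$ such moves. To see this, insert the two copies of $\Delta_{ij}$ in lexicographic order, each time between the two halves already built, along the triangles $[x_{i-1},x_i,y_{j-1}]$ and $[x_{i-1},y_{j-1},y_j]$.

\begin{lem}\label{commute}
Let $T'$ be obtained from $T$ by a long move, and $S$ from $T$ by a $2\to3$ move. Then some $S'$ is obtained from $T'$ by $2\to3$ moves and from $S$ by a long move.
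\end{lem}

\begin{proof}
Let $\alpha$ be the path of the long move. Let $t$ be the triangle of the $2\to3$ move, $\epsilon$ its dual edge, and $\Delta$ one of the two tetrahedra at $t$. We use induction on $|\alpha\cap\epsilon|$. If this is zero, the two moves have disjoint supports in $\Sigma$ and commute.

Otherwise take the copy of $t$ in the strip that is nearest to $\Delta$. By the symmetry between $X$ and $Y$, we may assume it is $[x,x',y_0]$ with $x,x'$ consecutive in $X$. Write $\Delta=[x,x',y_0,z]$. In $T'$, the tetrahedron $\Delta$ is followed by the chain of $2q$ tetrahedra $[x,x',y,y']$ of $W_{p,q}$, where $y,y'$ run through the consecutive terms of $y_0,\dots,y_q,\dots,y_0$. Carry $\Delta$ through this chain by $2q$ moves of type $2\to3$:
\[
[x,x',y,z]\cup[x,x',y,y']\ \longrightarrow\ [x,z,y,y']\cup[z,x',y,y']\cup[x,x',y',z].
\]
The tetrahedra of the first two kinds on the right, together with the untouched part of $W_{p,q}$, form $W_{p+1,q}$, with $z$ inserted in $X$ between $x$ and $x'$. What remains is a copy of $\Delta$ on the far side of this ball.

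The result is therefore again obtained from $T$ by a long move. In its strip, $[x,x',y_0]$ is replaced with the faces $[x,z,y_0]$ and $[z,x',y_0]$ of $\Delta$. Its path is $\alpha$ pushed across the vertex dual to $\Delta$, and prolonged around a corner there if the chosen point was an end of $\alpha$. This arc is embedded, because we chose the point nearest to the vertex. All the changes take place in a ball, namely a regular neighbourhood of $\alpha$ together with the segment of $\epsilon$ from that point to the vertex. So the two descriptions of the result agree up to isotopy.

Since $t$ lies between two distinct tetrahedra, no other face of $\Delta$ is $t$. Hence $|\alpha\cap\epsilon|$ has dropped by one, and the induction applies.
\end{proof}

\subsection{Proof of Theorem \ref{Mak}}
Applying Lemma \ref{commute} repeatedly gives the same conclusion when $S$ is obtained from $T$ by any sequence of $2\to3$ moves. In particular, a $2\to0$ move followed by a block of $2\to3$ moves can be replaced with a block of $2\to3$ moves followed by a block of $2\to0$ moves. By induction on its length, the same holds with a block of $2\to0$ moves in place of the single one. So every sequence of $2\to3$ and $2\to0$ moves can be replaced with one in which all the $2\to3$ moves come first.

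A $3\to2$ move is a sequence of this kind. Indeed, a $2\to3$ move at one of the three inner triangles produces the two desired tetrahedra with a pillow on two of their faces, and a $2\to0$ move removes the pillow.

Now perform one $0\to2$ move on each of $T_1$ and $T_2$, so that Theorem \ref{MP} applies. Rewrite the resulting sequence in terms of $2\to3$ and $2\to0$ moves, and sort it. The triangulation $T$ between the two blocks is reached from both $T_1$ and $T_2$ by positive moves. \qed

\end{document}
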